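\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{problem}[thm]{Problem}
\newcommand{\proof}{\noindent{\it Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\case}[1]{\medskip\noindent{\bf Case #1.}}
\newcommand{\di}{{\rm d}}
\newcommand{\dm}{{\rm dim_m}}
\newcommand{\de}{{\rm dim_e}}

\begin{document}

\title{\bf The optimal cyclomatic bound for the mixed metric dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $2$-connected graph $G$ with cyclomatic number $c(G)$ has mixed metric dimension at most $c(G)+2$, and that this is best possible for every value of $c(G)$. The best previous bound was $2c(G)-1$, for $c(G)\ge 3$. We also obtain optimal bounds for the metric, edge metric and mixed metric dimensions of all connected graphs in terms of the cyclomatic number and the number of end-blocks. As an application, we prove the conjecture of Eroh, Kang and Yi that the metric dimension is at most the sum of the zero forcing number and the cyclomatic number.

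\medskip
\noindent {\em Keywords:} Mixed metric dimension; Metric dimension; Cyclomatic number; $2$-connected graph; Zero forcing number

\medskip
\noindent {\em 2020 MSC:} 05C12; 05C38; 05C40
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple connected graph with at least two vertices. The members of $O(G)=V(G)\cup E(G)$ are the {\em elements} of $G$. We write $\di(u,v)$ for the distance between vertices $u$ and $v$, and for an edge $e=xy$ we put $\di(v,e)=\min\{\di(v,x),\di(v,y)\}$. A vertex $v$ {\em distinguishes} two elements $z$ and $z'$ if $\di(v,z)\ne\di(v,z')$.

A set $S\subseteq V(G)$ is a {\em metric generator}, an {\em edge metric generator} or a {\em mixed metric generator} if any two vertices, any two edges or any two elements, respectively, are distinguished by a member of $S$. The least sizes of such sets are the {\em metric dimension} $\dim(G)$, the {\em edge metric dimension} $\de(G)$ and the {\em mixed metric dimension} $\dm(G)$. The first parameter goes back to Slater \cite{Sl} and to Harary and Melter \cite{HM}. The other two come from \cite{KTY} and \cite{KKTY}; see \cite{KY} for a survey.

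Let $\ell(G)$ be the number of leaves of $G$, and let
$$c(G)=|E(G)|-|V(G)|+1$$
be its {\em cyclomatic number}. After studying cacti, that is, graphs whose cycles are pairwise edge-disjoint, Sedlar and \v{S}krekovski \cite{SS1} conjectured that $\dm(G)\le\ell(G)+2c(G)$ unless $G$ is a cycle. In \cite{SS2} they treated {\em $\Theta$-graphs}, which consist of three internally disjoint paths with the same two ends. Building on a method of Lu, Ye and Zhu \cite{LYZ}, Chakraborty, Foucaud and Hakanen \cite{CFH} settled the conjecture for graphs with a cut-vertex, and obtained the bound $2c(G)+1$ for $2$-connected graphs. Chen and Ma \cite{CM1} completed the proof by showing that $\dm(G)\le 2c(G)$ for every $2$-connected graph other than a cycle. In \cite{CM2} they lowered this to $2c(G)-1$ for $c(G)\ge3$, and determined the graphs with $\dm(G)=\ell(G)+2c(G)$.

All these bounds have leading term $2c(G)$. We show that the correct leading term for $2$-connected graphs is $c(G)$, and we find the exact constant term.

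\begin{thm}\label{main}
If $G$ is $2$-connected, then
$$\dm(G)\le c(G)+2.$$
For every $c\ge1$, equality holds for a $2$-connected graph with cyclomatic number $c$.
\end{thm}

The connectivity assumption can be removed. An {\em end-block} is a block containing exactly one cut-vertex of $G$. Let $b(G)$ be the number of end-blocks if $G$ has a cut-vertex, and let $b(G)=2$ otherwise.

\begin{thm}\label{general}
Every graph $G$ satisfies
$$\dm(G)\le c(G)+b(G),\qquad \max\{\dim(G),\de(G)\}\le c(G)+b(G)-1.$$
For all $c\ge0$ and $b\ge2$, a single graph with $c(G)=c$ and $b(G)=b$ attains the bounds for all three dimensions. If $c\ge1$ and $b=2$, it can be chosen $2$-connected.
\end{thm}

Our main application concerns zero forcing. Colour the vertices of a set $Y\subseteq V(G)$, and then apply the following rule as long as possible: if a coloured vertex has exactly one uncoloured neighbour, colour that neighbour. If all vertices end up coloured, then $Y$ is a {\em zero forcing set}. The least size of such a set is the {\em zero forcing number} $Z(G)$. Eroh, Kang and Yi made the following conjecture.

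\begin{con}\label{EKY}{\rm (\cite{EKY})}
Every graph $G$ satisfies $\dim(G)\le Z(G)+c(G)$.
\end{con}

It is known for trees and unicyclic graphs \cite{EKY} and for cacti \cite{BDPP,SS3}. Bousquet, Deschamps, Parreau and Pelayo \cite{BDPP} proved the weaker bound $Z(G)+6c(G)$ for all graphs. We prove the conjecture together with its analogue for edges.

\begin{thm}\label{forcing}
Every graph $G$ satisfies $\max\{\dim(G),\de(G)\}\le Z(G)+c(G)$.
\end{thm}

Our proof builds $G$ one ear at a time, in the manner of Whitney \cite{Wh}. An induction of this kind is used in \cite[Lemma 2.4]{CM1}, at a cost of two vertices per ear. The constructions in \cite{LYZ,CFH} also spend two vertices per independent cycle. We spend only one, by measuring all distances in $G$ and keeping the part already built covered by shortest paths between chosen vertices. Such paths were used to distinguish elements in \cite{SS2}, under the name of $S$-closed paths.

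\section{Preliminaries}

Subdividing every edge of $G$ once gives a graph with vertex set $O(G)$. Let $\rho$ be half the distance in that graph. Then $\rho$ is a metric on $O(G)$, and for vertices $u,v$ and an edge $e$ we have
\begin{equation}\label{rho}
\rho(v,u)=\di(v,u),\qquad \rho(v,e)=\di(v,e)+\tfrac12 .
\end{equation}
Distances always refer to $G$, even between elements of a subgraph. A {\em geodesic} is a shortest path of $G$. For $x,y\in V(G)$ and $S\subseteq V(G)$, put
$$I(x,y)=\{z\in O(G):\rho(x,z)+\rho(z,y)=\di(x,y)\},\qquad I(S)=\bigcup_{x,y\in S}I(x,y).$$
Thus $I(x,y)$ consists of the vertices and edges of all $x,y$-geodesics.

We say that $S$ {\em separates} two elements $z,z'$ if $\rho(s,z)\ne\rho(s,z')$ for some $s\in S$. It separates a set of elements if it separates any two of them. For example, either end of a geodesic $P$ separates $O(P)$. By \eqref{rho}, a set which separates $O(G)$ is both a metric generator and an edge metric generator.

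\begin{lemma}\label{basic}
Let $x,y\in V(G)$, $z,z'\in O(G)$ and $\emptyset\ne S\subseteq V(G)$.
\begin{itemize}
\item[\rm(i)] If $z\in I(x,y)$ and $\rho(y,z)=\rho(y,z')$, then $\rho(x,z)\le\rho(x,z')$.
\item[\rm(ii)] If $z\in I(S)$ and $z'\notin I(S)$, then $S$ separates $z$ and $z'$.
\item[\rm(iii)] If $z,z'\in I(S)$ and $\rho(s,z)-\rho(s,z')=k$ for all $s\in S$, then $k=0$.
\end{itemize}
\end{lemma}
\proof
If $z\in I(x,y)$, the triangle inequality gives
\begin{equation}\label{tri}
\rho(x,z)+\rho(y,z)=\di(x,y)\le\rho(x,z')+\rho(y,z'),
\end{equation}
with equality exactly when $z'\in I(x,y)$. This proves (i) and (ii). In (iii), applying \eqref{tri} with suitable $x,y\in S$ gives $k\le0$, and exchanging $z$ and $z'$ gives $k\ge0$.
\qed

A {\em frame} is a triple $(H,S,r)$, where $H$ is a connected subgraph of $G$, $r\in S\subseteq V(H)$ and $|S|\ge2$, such that
\begin{itemize}
\item[(F1)] $O(H)\subseteq I(S)$;
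\item[(F2)] $S\setminus\{r\}$ separates $O(H)$.
\end{itemize}
From (F1), (F2) and Lemma~\ref{basic}(iii) we get a third property of frames:
\begin{itemize}
\item[(F3)] for distinct $z,z'\in O(H)$, the function $s\mapsto\rho(s,z)-\rho(s,z')$ is not constant on $S$.
\end{itemize}

An {\em ear} of $H$ is a path $Q$ in $G$ which has two distinct ends in $V(H)$, and has no internal vertex and no edge in $H$. In that case $c(H\cup Q)=c(H)+1$. Every path which has both ends in $V(H)$ and is not contained in $H$ has a subpath which is an ear.

The next two lemmas enlarge a frame at the cost of at most one new vertex in $S$. They differ according to whether the inclusion in (F1) is strict.

\begin{lemma}\label{strict}
Let $(H,S,r)$ be a frame with $O(H)\ne I(S)$. Then there is a frame $(H\cup Q,S',r)$, where $Q$ is an ear of $H$, $S\subseteq S'$ and $|S'|\le|S|+1$.
\end{lemma}
\proof
Write $T=S\setminus\{r\}$. Put $U=T$ if $I(T)\not\subseteq O(H)$, and $U=S$ otherwise. In both cases some geodesic with both ends in $U$ is not contained in $H$, and therefore contains an ear. Among all ears contained in geodesics with both ends in $U$, let $Q$ be a shortest one. Let $P$ be such a geodesic containing $Q$, with ends $s_1,s_2\in U$. Since $O(H\cup Q)\subseteq I(S)$, only (F2) requires attention.

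\case{1} $Q$ consists of a single edge $z$.
\medskip

If $T$ separates $z$ from every element of $H$, take $S'=S$. Otherwise, by (F2), there is exactly one $z'\in O(H)$ which $T$ does not separate from $z$. Since $T\ne\emptyset$, it follows from \eqref{rho} that $z'$ is an edge. At least two vertices are incident with exactly one of $z$ and $z'$, and all of them lie in $H$. Choose such a vertex $w\ne r$. Then $w$ separates $z$ and $z'$, so we may take $S'=S\cup\{w\}$.

\case{2} $Q$ has an internal vertex $w$.
\medskip

Take $S'=S\cup\{w\}$. The set $T$ separates $O(H)$. It also separates $O(Q)$, because it contains an end of $P$. Suppose that $T\cup\{w\}$ fails to separate some $z\in O(Q)\setminus O(H)$ from some $z'\in O(H)$.

We first show that $U\cup\{w\}$ does not separate them either. There is nothing to prove if $U=T$, so let $U=S$. Then $I(T)\subseteq O(H)$. Hence $z\notin I(T)$, and so $z'\notin I(T)$ by Lemma~\ref{basic}(ii). As $z,z'\in I(S)$, there are $t,t'\in T$ with $z\in I(r,t)$ and $z'\in I(r,t')$. Two applications of Lemma~\ref{basic}(i) give $\rho(r,z)=\rho(r,z')$, as needed.

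Let $a_1,a_2$ be the ends of $Q$, named so that $s_1,a_1,w,a_2,s_2$ occur on $P$ in this order. By symmetry, we may assume that $z$ lies on the segment of $P$ from $w$ to $a_2$. Then $z\in I(w,s_2)$. Since neither $w$ nor $s_2$ separates $z$ and $z'$, the element $z'$ lies on a $w,s_2$-geodesic $R$. Let $a$ be the first vertex of $R$ in $H$. As $z'\in O(H)$, we have
$$\di(w,a)\le\rho(w,z')=\rho(w,z)<\di(w,a_2).$$
Following $P$ from $s_1$ to $w$ and then following $R$ gives an $s_1,s_2$-geodesic. Its segment from $a_1$ to $a$ is an ear shorter than $Q$, contrary to the choice of $Q$. Hence $T\cup\{w\}$ separates $O(H\cup Q)$.
\qed

\begin{lemma}\label{equal}
Let $(H,S,r)$ be a frame with $O(H)=I(S)$ and $H\ne G$. Then there is a frame $(H\cup Q,S\cup\{w\},w)$ for which one of the following holds:
\begin{itemize}
\item[\rm(a)] $Q$ is an ear of $H$;
\item[\rm(b)] $Q$ is a path with exactly one vertex in $H$, and $w$ is a non-cut-vertex of $G$ lying in an end-block which has no non-cut-vertex of $G$ in $H$.
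\end{itemize}
\end{lemma}
\proof
It suffices to find a path $Q\not\subseteq H$ and a vertex $w\in V(H\cup Q)$ satisfying (a) or (b) such that
\begin{equation}\label{goal}
O(Q)\subseteq I(S\cup\{w\})\quad\text{and}\quad S\text{ separates }O(Q).
\end{equation}
Indeed, (F1) is then clear, and $w\notin S$ because $O(Q)\not\subseteq I(S)$. Moreover, $S$ separates $O(H)$, and by Lemma~\ref{basic}(ii) it separates each element of $H$ from each element outside $H$. So $S$ separates $O(H\cup Q)$, which is (F2) for the new triple.

For $s\in S$ and $x\in V(G)$, let $N_s(x)$ be the set of neighbours $y$ of $x$ with $\di(s,y)=\di(s,x)-1$.

\case{1} Some geodesic from a vertex $s\in S$ to a vertex $w\in V(H)$ is not contained in $H$.
\medskip

Let $Q$ be an ear contained in this geodesic. Then $O(Q)\subseteq I(s,w)$, and $s$ separates $O(Q)$. So (a) and \eqref{goal} hold.

\case{2} There are $w\notin V(H)$ and $s_1,s_2\in S$ with $N_{s_1}(w)\ne N_{s_2}(w)$.
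\medskip

We may assume that there is a vertex $u\in N_{s_1}(w)\setminus N_{s_2}(w)$. Let $P_1$ be a geodesic from $w$ to $s_1$ which starts with the edge $wu$, and let $P_2$ be any geodesic from $w$ to $s_2$. Let $Q_i$ be the segment of $P_i$ from $w$ to its first vertex in $H$.

\medskip
\noindent{\bf Claim.} If $z\in O(Q_1)\setminus\{w\}$ and $z'\in O(Q_2)$, then $\{s_1,s_2\}$ separates $z$ and $z'$.
\medskip

Suppose not. Since $z\in I(w,s_1)$, Lemma~\ref{basic}(i) gives $\rho(w,z)\le\rho(w,z')$. Hence
$$\rho(w,z)+\rho(z,s_2)\le\rho(w,z')+\rho(z',s_2)=\di(w,s_2),$$
and so $z$ lies on a $w,s_2$-geodesic. Consequently, some vertex $y\ne w$ of $Q_1$, namely $z$ or an end of $z$, lies on a $w,s_2$-geodesic. As $Q_1$ is a geodesic starting with $wu$, we obtain
$$\di(u,s_2)\le\di(u,y)+\di(y,s_2)=\di(w,y)-1+\di(y,s_2)=\di(w,s_2)-1.$$
This contradicts $u\notin N_{s_2}(w)$, and the claim follows.

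In particular, $Q_1$ and $Q_2$ have only $w$ in common, so $Q=Q_1\cup Q_2$ is an ear of $H$. We have $O(Q_i)\subseteq I(w,s_i)$, and $s_i$ separates $O(Q_i)$. Together with the claim, this gives \eqref{goal}.

\case{3} Neither Case 1 nor Case 2 occurs.
\medskip

Call two vertices $x,y$ {\em parallel} if $\di(s,x)-\di(s,y)$ is the same for all $s\in S$. This is an equivalence relation on $V(G)$. By (F3), no two distinct vertices of $H$ are parallel.

We show that the ends of every edge $xy\notin E(H)$ are parallel. This is clear if $\di(s,x)=\di(s,y)$ for all $s\in S$. Otherwise, we may assume that $y\in N_s(x)$ for some $s\in S$. Then a geodesic from $s$ to $x$ ends with the edge $yx$. Since Case 1 does not occur, $x\notin V(H)$. Since Case 2 does not occur, $y\in N_{s'}(x)$ for every $s'\in S$. Thus $x$ and $y$ are parallel.

It follows that every edge outside $H$ has an end outside $H$. As $H\ne G$, the graph $G-V(H)$ has a component $X$. No edge incident with $X$ belongs to $H$, so the vertices of $X$ and their neighbours are pairwise parallel. Therefore exactly one vertex $a$ of $H$ has a neighbour in $X$. Since $|V(H)|\ge2$, the vertex $a$ is a cut-vertex of $G$, and $X$ is a component of $G-a$.

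The branch of the block tree at $a$ that corresponds to $X$ contains an end-block. All non-cut-vertices of $G$ in this block lie in $X$. Let $w$ be one of them, and let $Q$ be an $a,w$-geodesic. Then (b) holds. For $s\in S$, every $s,w$-path passes through $a$, so $Q$ is the final segment of an $s,w$-geodesic. This gives \eqref{goal}.
\qed

The following graphs will show that our bounds are attained. For $c\ge1$ and $k\ge0$, take a copy of $K_{2,c+1}$ with parts $\{u,v\}$ and $M$, and attach a set $A$ of $k$ leaves to $u$. Call the result $G_{c,k}$. Its cyclomatic number is $c$. It is $2$-connected if $k=0$, and it has $k+1$ end-blocks if $k\ge1$.

\begin{lemma}\label{sharp}
Let $G=G_{c,k}$. Then $\dm(G)\ge c+b(G)$, and both $\dim(G)$ and $\de(G)$ are at least $c+b(G)-1$.
\end{lemma}
\proof
Let $S$ be a generator of any of the three kinds. If distinct vertices $x,x'$ both lie in $M$ or both lie in $A$, then the pair $x,x'$ and the pair $ux,ux'$ are distinguished only by $x$ and $x'$. So $S$ misses at most one vertex of $M$ and at most one vertex of $A$.

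\case{1} $k=0$, so that $b(G)=2$.
\medskip

No vertex of $M$ distinguishes $u$ from $v$, or $ux$ from $vx$ for $x\in M$. Hence $S$ contains $u$ or $v$, and $|S|\ge c+1$. Now let $S$ be a mixed metric generator. If $M\subseteq S$, then $|S|\ge c+2$. If $x\in M\setminus S$, then the pairs $u,ux$ and $v,vx$ force $v\in S$ and $u\in S$, respectively. Again $|S|\ge c+2$.

\case{2} $k\ge1$, so that $b(G)=k+1$.
\medskip

For $x\in M\cup A$ and $s\notin\{v,x\}$, we have $\di(s,x)=\di(s,u)+1$ and $\di(s,ux)=\di(s,u)$. Thus, if $v\notin S$, then $S$ misses at most one of the $c+k+1$ vertices of $M\cup A$, and it misses none in the mixed case. If $v\in S$, then $|S|\ge1+c+(k-1)$. In the mixed case this improves to $1+c+k$, because for $x\in A$ only $x$ distinguishes $u$ from $ux$.
\qed

\section{Proofs of the Main Results}

Theorems~\ref{main}, \ref{general} and \ref{forcing} all rest on the following statement.

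\begin{thm}\label{frame}
Every graph $G$ has a frame $(G,S,r)$ with $|S|\le c(G)+b(G)$. If $G$ has no cut-vertex, then $S$ can be chosen to contain any two given vertices.
\end{thm}
\proof
If $G$ has no cut-vertex, let $x$ and $y$ be any two distinct vertices. Otherwise, let them be non-cut-vertices in two different end-blocks. If $P$ is an $x,y$-geodesic, then $(P,\{x,y\},x)$ is a frame.

Starting from this frame, apply Lemma~\ref{strict} or Lemma~\ref{equal}, whichever is applicable, as long as $H\ne G$. Each step adds at least one edge to $H$, so we reach a frame $(G,S,r)$ with $x,y\in S$. Each step adds at most one vertex to $S$, and it remains to count the steps.

A step which adds an ear raises $c(H)$ by one, whereas a step of type (b) in Lemma~\ref{equal} leaves $c(H)$ unchanged. So exactly $c(G)$ steps add an ear. Steps of type (b) cannot occur if $G$ has no cut-vertex. Otherwise, each of them increases the number of end-blocks that have a non-cut-vertex in $H$, and this number is at least $2$ at the start. In either case there are at most $b(G)-2$ steps of type (b). Therefore
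$$|S|\le 2+c(G)+(b(G)-2)=c(G)+b(G).$$
\qed

\noindent{\em Proof of Theorems \ref{main} and \ref{general}.}
Let $(G,S,r)$ be the frame given by Theorem~\ref{frame}. Suppose that $\di(s,z)=\di(s,z')$ for all $s\in S$, where $z,z'\in O(G)$. By \eqref{rho}, the difference $\rho(s,z)-\rho(s,z')$ is constant on $S$, with value $0$, $\frac12$ or $-\frac12$. So $z=z'$ by (F3), and $S$ is a mixed metric generator. By (F2), the set $S\setminus\{r\}$ is both a metric generator and an edge metric generator. This proves all the upper bounds.

For $c\ge1$, Lemma~\ref{sharp} shows that they are attained by the $2$-connected graph $G_{c,0}=K_{2,c+1}$, and by $G_{c,b-1}$ for each $b\ge2$. For $c=0$, they are attained by the star $K_{1,b}$. Indeed, a metric or edge metric generator of a star misses at most one leaf, and a mixed metric generator misses none.
\qed

The set $S$ has two further properties. By (F1), every edge lies on a geodesic between two vertices of $S$. By (F3), it is a doubly resolving set in the sense of \cite{CHM}. Hence the geodetic number, the edge geodetic number and the least size of a doubly resolving set are also at most $c(G)+b(G)$. For the last parameter, the bound in \cite{LYZ} was $2c(G)+1$, for graphs without leaves.

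We turn to Conjecture~\ref{EKY}. A {\em leg} at a vertex $a$ of degree at least $3$ is a path $p_1\cdots p_k$ in $G-a$ such that $p_1$ is adjacent to $a$, the vertex $p_k$ is a leaf of $G$, and all other $p_i$ have degree $2$ in $G$. Let $\lambda(a)$ be the number of legs at $a$, and put
$$L(G)=\sum_{a:\,\lambda(a)\ge1}(\lambda(a)-1).$$
Suppose that $G$ is not a path, so that each leaf lies in exactly one leg. Let $G'$ be obtained by deleting one leg at every vertex which has a leg. Each such vertex keeps degree at least $2$. Hence
\begin{equation}\label{prune}
c(G')=c(G),\qquad \ell(G')=L(G),
\end{equation}
and distances in $G'$ agree with those in $G$. Legs are handled in a similar way in \cite{CFH,SS3}.

\begin{thm}\label{legs}
If $G$ is not a path, then $\max\{\dim(G),\de(G)\}\le c(G)+b(G')$.
\end{thm}
\proof
Apply Theorem~\ref{frame} to $G'$, obtaining a set $S$ with $|S|\le c(G)+b(G')$. For $z\in O(G')$, put $\pi(z)=z$. Every other element $z$ of $G$ belongs to a deleted leg at some vertex $a$, or is the edge joining that leg to $a$; in this case put $\pi(z)=a$. Then
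$$\rho(s,z)=\rho(s,\pi(z))+\rho(\pi(z),z)\qquad\text{for all }s\in S,\ z\in O(G).$$
If $S$ does not separate $z$ and $z'$, then (F3) for $G'$ gives $\pi(z)=\pi(z')$. It follows that $z$ and $z'$ are at the same $\rho$-distance from this element. At most one leg was deleted at any vertex, so $z=z'$. Thus $S$ separates $O(G)$.
\qed

\noindent{\em Proof of Theorem \ref{forcing}.}
The statement is clear for paths, so assume that $G$ is not a path. By Theorem~\ref{legs}, it suffices to show that $b(G')\le Z(G)$. Only paths have zero forcing number $1$, so this holds if $G'$ has no cut-vertex. Assume that $G'$ has a cut-vertex, and let $Y$ be a zero forcing set of $G$. The count below is similar to the one used for cacti in \cite{SS3}.

A {\em fort} \cite{FH} is a nonempty set $F\subseteq V(G)$ such that no vertex outside $F$ has exactly one neighbour in $F$. The set $Y$ meets every fort, since otherwise no vertex of the fort could be the first one to be coloured.

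The vertices of two legs at the same vertex form a fort. Therefore $Y$ has at least $L(G)$ vertices in the legs at vertices $a$ with $\lambda(a)\ge2$. By \eqref{prune}, $L(G)$ is the number of end-blocks of $G'$ which are single edges.

Now let $B$ be any other end-block of $G'$, and let $a$ be its cut-vertex. Let $F_B$ consist of the vertices of $B-a$ and the vertices of all legs of $G$ at them. The only vertex outside $F_B$ with a neighbour in $F_B$ is $a$. It has at least two such neighbours, because $B$ is $2$-connected. So $F_B$ is a fort. No vertex $x$ of $B-a$ is a cut-vertex of $G'$, and hence $x$ has at most one leg in $G$. Consequently, the sets $F_B$ are disjoint from the legs counted above, and they are also pairwise disjoint. Since $Y$ meets each of them, $|Y|\ge b(G')$.
\qed

The bounds with leading term $2c(G)$ follow at once.

\begin{cor}\label{old}
Let $G$ be a graph other than a cycle.
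\begin{itemize}
\item[\rm(i)] We have $\dm(G)\le\ell(G)+2c(G)$. If equality holds, then $G$ is a $\Theta$-graph, or a cactus in which each cycle has exactly one vertex of degree at least $3$.
\item[\rm(ii)] If $G$ has no leaves, then $\max\{\dim(G),\de(G)\}\le2c(G)-1$. If equality holds, then $G$ is a $\Theta$-graph or a cactus.
\item[\rm(iii)] If $c(G)\ge2$, then $\max\{\dim(G),\de(G)\}\le L(G)+2c(G)$.
\end{itemize}
\end{cor}
\proof
We show that
\begin{equation}\label{blocks}
b(G)\le\ell(G)+c(G),
\end{equation}
with equality only for the graphs named in (i). This is clear for $K_2$. If $G$ is $2$-connected, then $b(G)=2\le c(G)$, and $c(G)=2$ only for $\Theta$-graphs. If $G$ has a cut-vertex, then each end-block is a pendant edge or contains a cycle. Since $c(G)$ is the sum of the cyclomatic numbers of the blocks, \eqref{blocks} follows. Equality forces every block containing a cycle to be both a cycle and an end-block.

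Now (i) and (ii) follow from Theorem~\ref{general}. For (iii), apply \eqref{blocks} to $G'$, and use \eqref{prune} and Theorem~\ref{legs}.
\qed

Part (i), combined with the known values for cacti and $\Theta$-graphs \cite{SS1,SS2}, recovers the main results of \cite{CM1,CM2}. The inequality in (ii) was conjectured in \cite{SS4}. The description of equality in (ii) confirms the conjecture of Knor, Sedlar and \v{S}krekovski \cite{KSS} that no extremal graphs exist beyond the known cacti and $\Theta$-graphs. Part (iii) was conjectured in \cite{SS3}. It was proved in \cite{CFH} when $L(G)\ge1$, and up to an additive term $1$ in general.

Theorem~\ref{main} determines the largest mixed metric dimension for each cyclomatic number, but we have not determined all the graphs which attain it.

\begin{problem}
For $c\ge3$, describe the $2$-connected graphs $G$ with $c(G)=c$ and $\dm(G)=c+2$.
\end{problem}

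\end{document}
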